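\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{theoremref}

\newcommand{\f}{\frac}
\newcommand{\rootvertex}{\varnothing}
\newcommand{\bp}{\bar p}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathcal R}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The critical drift of the frog model on trees]{Sharp asymptotics for the critical drift of the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the minimal drift $p_d$ for which the one-per-site frog model on the $d$-ary tree is recurrent equals $\f{2-\sqrt2}{4}+\f{2+3\sqrt2}{32d}+O(d^{-2})$. This proves the conjecture that $p_d$ converges to the critical drift of the dominating branching random walk, and it identifies the rate. For all large $d$ we also show that $p_{d+1}<p_d$ and that the model is recurrent exactly when the drift exceeds $p_d$. The proofs keep the full random walk paths and follow the mean number of frogs that leave a subtree as its depth grows.
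\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and $p\in(0,1)$. The \emph{frog model with drift} $\FM(d,p)$ begins with one frog at each vertex of the rooted $d$-ary tree $\mathbb T_d$, and only the frog at the root $\rootvertex$ is awake. An awake frog jumps to the parent of its current vertex with probability $p$ and to a uniform child with probability $1-p$. From the root it always jumps to a uniform child. A sleeping frog wakes when its vertex is first visited, and then walks independently of the others. Call the model \emph{recurrent} if the root is almost surely visited infinitely often, and \emph{transient} otherwise. The \emph{critical drift} is
$$p_d=\inf\{p\colon \FM(d,p)\text{ is recurrent}\}.$$

Simple random walk corresponds to $p=1/(d+1)$. In that case Hoffman, Johnson and Junge proved recurrence for $d=2$ and transience for $d\geq5$ \cite{HJJ1}. Beckman, Frank, Jiang, Junge and Tang introduced $p_d$ and proved that $p_d\leq .4155$ for every $d$ \cite{BFJJT}. Guo, Tang and Wei lowered this to $1/3$, which is the value of $p_2$ \cite{GTW}. Bailey, Junge and Liu showed that $p_d\leq 5/17$ for $d\geq3$ and that $\limsup p_d\leq 1/6$ \cite{BJL}. Computer-assisted bounds in \cite{Mathews} range from $p_d\le 42/145$ for $d\geq3$ to $p_d\leq 11/54$ for $d\geq 13$.

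In the other direction, $\FM(d,p)$ is dominated by the branching random walk whose particles split in two whenever they step away from the root. As observed in \cite{BFJJT}, following \cite{HJJ2}, this gives
$$p_d\geq q^*:=\f{2-\sqrt2}{4}\approx .1464.$$
Three questions were left open in \cite{BFJJT}. Does $p_d$ converge to $q^*$, and how fast? Is $p_d$ decreasing in $d$? Is there only one transition as $p$ increases? Convergence to $q^*$ and strict monotonicity are listed as conjectures in \cite{Mathews}, where the rate $d^{-1/2}$ is suggested. See also \cite{BJL,AJ}. We settle the first question, and we settle the other two for large $d$.

\begin{thm}\thlabel{thm:main}
Let $c_1=(2+3\sqrt2)/32\approx .1951$. There is a constant $c_2$ such that
$$p_d=\f{2-\sqrt2}{4}+\f{c_1}{d}+\f{c_2}{d^2}+o(d^{-2})\qquad\text{as }d\to\infty.$$
For all sufficiently large $d$ we have $p_{d+1}<p_d$, and $\FM(d,p)$ is recurrent if and only if $p>p_d$.
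\end{thm}

\begin{proof}
The last claim is \thref{prop:single}. Combined with \thref{prop:window}, it gives the expansion. Subtracting the expansions at $d$ and $d+1$ gives $p_d-p_{d+1}=c_1d^{-2}+o(d^{-2})$, which is eventually positive.
\end{proof}

In particular, there is a constant $C$ with $p_d\leq q^*+c_1/d+C/d^2$ for all $d\geq2$, and neither $q^*$ nor $c_1$ can be lowered. The theorem is asymptotic. We do not evaluate $c_2$ or say how large $d$ must be, so the numerical bounds above are not improved for any specific small $d$. Monotonicity for every $d$ remains open, as does recurrence of $\FM(3,1/4)$.

The earlier upper bounds all discard loops from the frog paths. It is proved in \cite{BJL} that the critical drift of the non-backtracking frog model tends to $1/6$, so that model cannot reach $q^*$. We keep the whole paths. Our main quantity is the expected number $a_\infty=a_\infty(d,p)$ of frogs that come out of an unvisited subtree when one frog is sent into it. For the branching random walk at $p=q^*$ its value is $a^*:=2-\sqrt2$. The first step shows that, when $d$ is large, a transient frog model cannot do much better.

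\begin{prop}\thlabel{prop:dichotomy}
Let $\epsilon>0$. For all sufficiently large $d$, if $\FM(d,p)$ is transient then $p\leq q^*+\epsilon$ and $a_\infty(d,p)\leq a^*+\epsilon$.
\end{prop}

This already gives $p_d\to q^*$. The proof uses a finite-size criterion: if a subtree has a fixed chance of emitting many frogs, then a subtree one level deeper has the same chance of emitting twice as many.

Since $a^*<1$, a frog that steps away from the root in a transient model is repaid with less than one frog on average. We deduce that, in every configuration, a step towards the root is worth at least as much as a step away. This lets us compare different drifts without coupling them.

\begin{prop}\thlabel{prop:single}
For all sufficiently large $d$, $\FM(d,p)$ is recurrent if and only if $p>p_d$.
\end{prop}

To locate the transition, we follow the mean number of emitted frogs as the depth of the subtree grows. For the branching random walk it evolves by $a\mapsto 2p/(1-(1-p)a)$, and this map is tangent to the diagonal when $p=q^*$. The frog model obeys the same recursion with a correction caused by frogs entering the same child twice. Near the tangency the number of visits to a vertex has exponential tails, uniformly in $d$. So the correction has order $1/d$, and we can expand it.

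\begin{prop}\thlabel{prop:window}
There is a constant $c_2$ with the following property. Fix $\lambda\in\mathbb R$ and let $p=q^*+c_1/d+\lambda/d^2$. If $\lambda>c_2$, then $\FM(d,p)$ is recurrent for all large $d$. If $\lambda<c_2$, then it is transient for all large $d$.
\end{prop}

The idea of stopping frogs as they leave a subtree and bootstrapping the resulting recursion is due to \cite{HJJ1}, and its description by a process on a star graph comes from \cite{HJJ2}. The closest earlier argument is that of \cite{BJL}, which combines such a bootstrap with a branching random walk approximation for non-backtracking paths. Our proofs use only standard facts about random walks, martingales and Galton--Watson processes.

\section{The planted frog model}\label{sec:planted}

When $p\geq1/2$ the first frog alone makes the model recurrent, so we assume $p<1/2$. Write $\bp=1-p$. A walk reaches the parent of its starting vertex with probability $\rho=p/\bp$. Set $r=1-q^*$, so that $8q^*r=1$ and $a^*=4q^*=1/(2r)$.

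Attach a sink $\partial$ above the root of $\mathbb T_d$. Frogs now jump from $\rootvertex$ to $\partial$ with probability $p$, and they stay at $\partial$ forever. An \emph{$n$-tree} is this graph with a sleeping frog at each vertex of $\mathbb T_d$ at distance less than $n$ from $\rootvertex$. An \emph{entry} places a new awake frog at $\rootvertex$, which wakes the frog there if there is one, and lets all frogs that wake follow their entire paths. The \emph{output} of the entry is the number of these frogs that end at $\partial$. Let $N_n$ be the output of the first entry into an $n$-tree, and let $a_n=EN_n$. Note that $N_0\sim\Ber(\rho)$.

Suppose all paths are sampled in advance. A frog wakes exactly when it is reached by a finite chain of frogs, each visiting the starting vertex of the next. This has two standard consequences. First, the order in which frogs move does not matter. We may pause some frogs while others finish, and the paused frogs resume as independent walks. Second, removing sleeping frogs can only lower the output. So $N_n\uparrow N_\infty$ and $a_n\uparrow a_\infty$. Also, given the past, the output of any entry into an $n$-tree is stochastically dominated by $N_n$.

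The next lemma connects these quantities to $\FM(d,p)$. Part (b) is a zero-one law in the spirit of \cite{KZ,BFJJT}.

\begin{lemma}\thlabel{lem:link}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a_\infty<1$, then $\FM(d,p)$ is transient.
\item If $P(N_\infty=\infty)>0$, then $\FM(d,p)$ is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep only the frogs within distance $n$ of the root. Each departure from the root is an entry into the subtree of a child, and it produces a number of returns with conditional mean at most $a_\infty$. So the expected number of returns is at most $\sum_{k\geq1}a_\infty^k<\infty$. Now let $n\to\infty$.

(b) Let $v_k$ be the first vertex at distance $k\geq1$ that the initial frog visits. Let $\mathcal F_k$ be generated by its path up to that time and by the paths of the other frogs that start at distance less than $k$. The rest of the initial frog's path and the frogs of the subtree rooted at $v_k$, all stopped at the parent of $v_k$, form a first entry into an $\infty$-tree. This entry is independent of $\mathcal F_k$. Each frog in its output goes on to hit the root independently with probability $\rho^{k-1}$. Hence the conditional probability of infinitely many root visits given $\mathcal F_k$ is at least $P(N_\infty=\infty)$ for every $k$. By L\'evy's zero-one law, there are almost surely infinitely many root visits.
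\end{proof}

From now on $n$ is finite. In an $(n+1)$-tree, the subtrees of the children of $\rootvertex$ are independent $n$-trees with sink $\rootvertex$. So an entry can be carried out by the following process, which we call the \emph{star}. Some frogs wait at $\rootvertex$, and at each step we move one of them. With probability $p$ it \emph{exits} to $\partial$. Otherwise it makes an entry into the $n$-tree of a uniform child, and the output joins the waiting frogs. We stop when no frog is waiting. Let $T$ be the number of steps, $D$ the number of entries, and $N=T-D$ the number of exits. The first entry into an $(n+1)$-tree is a star started with two frogs, and then $N=N_{n+1}$. Each later entry is a star started with one frog.

A child is \emph{used} once it has been entered, and an entry into a used child is a \emph{collision}. The \emph{free star} with law $\mu$ is the same process with i.i.d.\ outputs of law $\mu$. It is a Galton--Watson process with offspring law $p\delta_0+\bp\mu$. Let $\R_p\mu$ be the law of its number of exits when it starts with two frogs. If $\mu$ has mean $a\in[0,\infty]$, then by Wald's identity $\R_p\mu$ has mean
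$$g_p(a)=\begin{cases}2p/(1-\bp a)&\text{if }\bp a<1,\\ \infty&\text{otherwise.}\end{cases}$$
If $\bp a>1$, the free star is supercritical and $\R_p\mu$ has an atom at $\infty$.

For $\bp a<1$ we have $g_p(a)-a=(\bp a^2-a+2p)/(1-\bp a)$. The numerator has no real root when $q^*<p\leq1/2$, and it equals $r(a-a^*)^2$ when $p=q^*$. Two facts follow.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $q^*<p\leq 1/2$, or if $p=q^*$ and $a>a^*$, then the iterates of $g_p$ from $a$ are infinite after finitely many steps.
\item\label{G2} If $a<a^*$, then the iterates of $g_{q^*}$ from $a$ stay below $a^*$ and increase to it.
\end{enumerate}

\begin{lemma}\thlabel{lem:couple}
Consider a star with $n$-trees at the children, started from any state with $b$ used children. It can be coupled to the free star with the law of $N_n$ and the same number of initial frogs so that the following holds. The two agree until the first collision, the free star has $\wt T\geq T$ steps and at least as many exits, and
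$$P(\text{there is a collision}\mid \wt T)\leq \wt T(\wt T+b)/d.$$
\end{lemma}

\begin{proof}
At each step use the same coin in both processes to decide between an exit and an entry. Generate the two outputs as quantiles of their conditional laws at a common uniform variable. The output in the free star is at least as large, and the two are equal when the child is unused. The free star is a function of the coins and the uniform variables, so it is independent of the choices of children. A union bound gives the last claim.
\end{proof}

It follows that
\begin{equation}\label{eq:upper}
a_{n+1}\leq g_p(a_n).
\end{equation}
For $p\leq q^*$ we have $\rho\leq a^*$ and $g_p(a^*)\leq a^*$, so
\begin{equation}\label{eq:sub}
a_\infty\leq a^*<1\qquad\text{whenever }p\leq q^*.
\end{equation}
By \thref{lem:link}, this recovers the bound $p_d\geq q^*$.

\begin{lemma}\thlabel{lem:limit}
Take a sequence of triples $(d,p,n)$ with $d\to\infty$ and $p\to p_0\in(0,1/2]$. Suppose that $N_n$ converges in distribution to a law $\mu$ on $\mathbb Z_{\geq0}$. Then $P(N_{n+1}\geq M)\to \R_{p_0}\mu([M,\infty])$ for every integer $M$.
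\end{lemma}

\begin{proof}
For fixed $t$, the chance of a collision in the first $t$ steps is at most $t^2/d$. So these steps converge in law to those of the free star with drift $p_0$ and law $\mu$. Almost surely, after finitely many steps, that free star has either stopped or had $M$ exits.
\end{proof}

The next lemma says that the tails stay light as long as the mean has not passed $a^*$ by much.

\begin{lemma}\thlabel{lem:tails}
There is an absolute constant $\delta>0$ with the following property. If $|p-q^*|\leq\delta$ and $a_n\leq a^*+\delta$, then the two-frog free star with the law of $N_n$ satisfies $P(\wt T>t)\leq 2(.98)^t$ for all integers $t\geq0$. Hence $N_{n+1}$ satisfies the same bound.
\end{lemma}

\begin{proof}
At $(p,a)=(q^*,a^*)$ we have $\bp a=1/2$ and $p/(1-\bp a)=1-1/\sqrt2<.3$. So we can choose $\delta$ to ensure that $\bp a_j\leq.51$ and $m_j:=p/(1-\bp a_j)\leq .3$ for all $j\leq n$. Put
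$$\varphi_j(u)=E\big[(1+u)^{N_j}-1-uN_j\big].$$
We show by induction that $\varphi_j(u)\leq u^2$ for $0\leq u\leq 1/20$ and $j\leq n$. This holds for $j=0$ because $\varphi_0=0$.

Assume the bound for some $j<n$. Let $Y$ be the number of exits of the one-frog free star with the law of $N_j$, so that $EY=m_j$. Counting exits generation by generation shows that $E(1+u)^Y-1$ is the limit of the iterates, started from $0$, of the increasing map
$$x\mapsto pu+\bp\,(a_jx+\varphi_j(x)).$$
Take $x=m_ju+u^2/5$, which is at most $.31u$. Then
$$\bp\varphi_j(x)\leq x^2\leq .0961u^2\leq (1-\bp a_j)u^2/5=(1-\bp a_j)x-pu.$$
So the map sends $[0,x]$ into itself, and $E(1+u)^Y\leq1+x$. By \thref{lem:couple}, $N_{j+1}$ is dominated by the sum of two independent copies of $Y$. The function $k\mapsto(1+u)^k-1-uk$ is nondecreasing on $\mathbb Z_{\geq 0}$. Therefore
$$\varphi_{j+1}(u)\leq(1+x)^2-1-2m_ju=\tfrac25u^2+x^2\leq u^2,$$
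which completes the induction.

Now take $u=1/20$. The offspring variable $X$ of the free star with the law of $N_n$ has $E(1+u)^X\leq1+.51u+u^2=1.028$. If $\wt T>t$, then the first $t$ steps produce at least $t-1$ offspring. By Markov's inequality this has probability at most $1.05\,(1.028/1.05)^t\leq2(.98)^t$.
\end{proof}

\section{Proof of \thref{prop:dichotomy}}

We start with the finite-size criterion. It matters that $M_0$ does not depend on $d$, $p$ or $n$.

\begin{lemma}\thlabel{lem:criterion}
For each $\theta\in(0,1/20]$ there are $M_0$ and $d_0$ with the following property. If $d\geq d_0$, $1/7\leq p<1/2$, and $P(N_n\geq M_0)\geq\theta$ for some $n$, then $\FM(d,p)$ is recurrent.
\end{lemma}

\begin{proof}
Choose $K$ so that $P(\Bin(K,\theta/2)<28)\leq\theta/10$. Choose $M_0\geq K$ so that $P(\Bin(28M,1/7)<2M)\leq\theta/10$ for all $M\geq M_0$. Let $d_0=10(K+4)^2/\theta$. We claim that for $M\geq M_0$,
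\begin{equation}\label{eq:double}
P(N_n\geq M)\geq\theta\quad\text{implies}\quad P(N_{n+1}\geq 2M)\geq\theta.
\end{equation}
Iterating gives $P(N_\infty=\infty)\geq\theta$, and then \thref{lem:link} gives recurrence.

To prove \eqref{eq:double}, consider first the free star with the law of $N_n$. Using extra randomness, declare each entry \emph{good} on an event of probability exactly $\theta$ on which its output is at least $M$. Give each of the two initial frogs the following trial. Move the frog. If it makes an entry that is not good but has positive output, move one of the returned frogs as well. Since $P(N_n\geq1)\geq\rho$, a trial contains a good entry with probability at least
$$\bp\theta+\bp(\rho-\theta)\bp\theta=\theta(1-p^2-\bp^{\,2}\theta)\geq .7\theta.$$
The two trials are independent. So with probability at least $1.4\theta-.49\theta^2\geq1.3\theta$, they leave at least $M$ frogs waiting.

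In that case move $K$ of the waiting frogs. Each makes a good entry with probability $\bp\theta\geq\theta/2$. Except with probability $\theta/10$, at least $28M$ frogs are now waiting. Except with probability $\theta/10$, at least $2M$ of the next $28M$ steps are exits.

We have used the outputs of only the first $K+4$ entries or fewer. In the true star, a collision occurs among these with probability at most $(K+4)^2/d\leq\theta/10$. Hence $P(N_{n+1}\geq2M)\geq1.3\theta-.3\theta=\theta$.
\end{proof}

\begin{proof}[Proof of \thref{prop:dichotomy}]
We may assume that $\epsilon\leq\delta$. Suppose that the claim fails along a sequence of transient models with $d\to\infty$. By \eqref{eq:sub} they have $p>q^*>1/7$. Pass to a subsequence on which $p\to p_0\in[q^*,1/2]$.

If $p_0>q^*$, let $n=0$. If $p_0=q^*$, then $a_\infty>a^*+\epsilon$ for large $d$, and we let $n$ be the first index with $a_n>a^*+\epsilon$. In this case $n\geq1$, and \thref{lem:tails}, applied at $n-1$, bounds the tail of $N_n$ uniformly. In both cases, along a further subsequence, $N_n$ converges in distribution to a law $\mu$ on $\mathbb Z_{\geq0}$, and the means converge too.

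Now \ref{G1} applies to $p_0$ and the mean of $\mu$. So there is a first $j$ for which $\R_{p_0}^j\mu$ has an atom at $\infty$. Choose $\theta\leq1/20$ smaller than the mass of this atom, and take $M_0$ from \thref{lem:criterion}. Applying \thref{lem:limit} $j$ times gives $P(N_{n+j}\geq M_0)\geq\theta$ for large $d$. By \thref{lem:criterion} these models are recurrent, which is a contradiction.
\end{proof}

\section{Proof of \thref{prop:single}}

The following comparison holds for every $d\geq2$.

\begin{lemma}\thlabel{lem:mono}
If $p<p'<1/2$ and $a_\infty(d,p')\leq1$, then $a_\infty(d,p)\leq a_\infty(d,p')$.
\end{lemma}

\begin{proof}
Work in an $n$-tree. Suppose that the sleeping frogs occupy the set $S$ and that a single awake frog is placed at $v$. Let $F(v,S)$ be the expected number of frogs that end at $\partial$ when all frogs use drift $p'$. This is finite and increasing in $S$. For $v\notin S\cup\{\partial\}$, let $F^\uparrow$ be the value of $F(\cdot,S)$ at the parent of $v$, and let $F^\downarrow$ be its average over the children of $v$. Then
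$$F(v,S)=p'F^\uparrow+(1-p')F^\downarrow.$$

Start a frog at a child of $v$. Run it and the frogs it wakes, pausing each one when it reaches $v$. The expected number of paused frogs is at most $a_\infty(d,p')\leq1$. Release them one at a time, each time letting all newly woken frogs finish. Given the past, each release contributes $F(v,S')\leq F(v,S)$ in expectation, where $S'\subseteq S$ is the current sleeping set. Thus $F^\downarrow\leq F(v,S)$. It follows that $F^\downarrow\leq F^\uparrow$, and so
\begin{equation}\label{eq:super}
pF^\uparrow+(1-p)F^\downarrow\leq F(v,S).
\end{equation}

For a general configuration of sleeping and awake frogs, let $W$ be the expected final number of frogs at $\partial$ under drift $p'$. Single out an awake frog at some $v\neq\partial$. Run all the other awake frogs first, and let $S'$ be the sleeping set they leave. If the chosen frog is put at $y$, where $y$ is $v$ or a neighbor of $v$, then $W$ equals $EF(y,S')$ plus a term that does not depend on $y$. By \eqref{eq:super}, moving the chosen frog one step with drift $p$ does not increase $W$ in expectation.

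Now perform the first entry with drift $p$, moving the awake frogs one step at a time in rotation. Then $W$ is a supermartingale that starts at $a_n(d,p')$. It is always at least the current number of frogs at $\partial$, and this number increases to the output. Hence $a_n(d,p)\leq a_n(d,p')$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of \thref{prop:single}]
Take $d$ so large that \thref{prop:dichotomy} holds with $\epsilon=1/10$. Then $p_d<1/2$, and every transient $\FM(d,p')$ has $a_\infty(d,p')\leq.7$. By \thref{lem:mono} and \thref{lem:link}, $\FM(d,p)$ is then transient for all $p<p'$. So the model is recurrent for every $p>p_d$, and by definition it is transient for $p<p_d$.

It remains to treat $p=p_d$. The expected number of frogs at $\partial$ after a fixed time is a polynomial in $p$, and $a_\infty(d,p)$ is the increasing limit of these polynomials. So $a_\infty(d,\cdot)$ is lower semicontinuous. Letting $p\uparrow p_d$ gives $a_\infty(d,p_d)\leq.7$, and $\FM(d,p_d)$ is transient by \thref{lem:link}.
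\end{proof}

\section{Proof of \thref{prop:window}}

We first turn \eqref{eq:upper} into an identity. At any moment in a star with $n$-trees at the children, let $\alpha_u$ be the conditional mean output of a further entry into the child $u$. We have $0\leq\alpha_u\leq a_n$, and $\alpha_u=a_n$ if $u$ is unused. Define
$$H=\sum_{\text{entries}}\ \sum_{u\text{ used}}(a_n-\alpha_u),$$
where the inner sum is evaluated just before the entry.

\begin{lemma}\thlabel{lem:wald}
A star started with $k$ frogs, from any state of the $n$-trees, satisfies
$$(1-\bp a_n)\,EN=p\,(k-EH/d).$$
\end{lemma}

\begin{proof}
We have $EN=pET$ and $ED=\bp ET$, and these are finite because there are finitely many frogs. The number of steps $T$ equals $k$ plus the sum of the outputs. Given the past, an entry into a uniform child has mean output $a_n-\f1d\sum_{u\text{ used}}(a_n-\alpha_u)$. Thus $ET=k+\bp a_nET-EH/d$.
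\end{proof}

Our task is to expand $EH$. Call a sequence of triples $(d,p,n)$ \emph{near-critical} if $d\to\infty$, $p\to q^*$ and $a_n\to a^*$. All limits, all $o$ and $O$ terms, and all constants $C$ below refer to such a sequence. A constant or a law is \emph{universal} if it is the same for every near-critical sequence.

\begin{lemma}\thlabel{lem:law}
If $d\to\infty$ and $p\to q^*$, then $\liminf a_\infty\geq a^*$. Along a near-critical sequence $n\to\infty$, and for each fixed $j\in\mathbb Z$ the variable $N_{n+j}$ converges in distribution, with all moments, to a universal law $\mu^*$ of mean $a^*$.
\end{lemma}

\begin{proof}
Let $\mu_k=\R_{q^*}^k\Ber(q^*/r)$. By \ref{G2}, the means of these laws are less than $a^*$ and increase to $a^*$. For fixed $k$, \thref{lem:limit} shows that $N_k$ converges in distribution to $\mu_k$. The means converge as well, by \eqref{eq:upper} and Fatou's lemma. This proves the first claim, and it shows that $n\to\infty$ along a near-critical sequence. It also shows that the $\mu_k$ increase stochastically. Their limit $\mu^*$ has mean $a^*$.

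Fix $j$. By monotonicity and \eqref{eq:upper}, $\limsup a_{n+j}\leq a^*$. So \thref{lem:tails} gives $N_{n+j}$ uniform exponential tails. Any subsequential limit of $N_{n+j}$ has mean at most $a^*$. It also dominates every $\mu_k$, because eventually $n+j\geq k$. Hence it equals $\mu^*$.
\end{proof}

In particular, shifting $n$ by a constant preserves near-criticality. By \thref{lem:couple} and \thref{lem:tails}, the length of a star started with one or two frogs has uniform exponential tails, whatever the initial state. If the number of initially used children is bounded, then a collision has probability $O(1/d)$. The star then converges in law to the free star with drift $q^*$ and law $\mu^*$. Write $E^*_k$ for expectation in this free star when it starts with $k$ frogs.

Let $Z_1$ and $Z_2$ be the outputs of the first two entries into an $n$-tree, and let $b$ be the number of children used by the first entry. These entries are a two-frog star followed by a one-frog star. By the previous paragraph,
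\begin{equation}\label{eq:triple}
(Z_1,b,Z_2)\text{ converges in distribution to a universal law.}
\end{equation}

Next we estimate the mean output of a used child. For a vertex $u$, let $b_u$ be its current number of used children.

\begin{lemma}\thlabel{lem:used}
In a star with $n$-trees at the children, every used child $u$ satisfies
\begin{equation}\label{eq:crude}
|a_n/2-\alpha_u|\leq C(1+b_u)/d.
\end{equation}
Moreover, there are universal constants $\beta_0$ and $\beta_1$ such that, for each fixed $L$,
$$d\,(a_n/2-\alpha_u)=\beta_0+\beta_1b_u+o(1)$$
uniformly over states in which $u$ and each of its children have at most $L$ used children.
\end{lemma}

\begin{proof}
The frog that slept at $u$ is gone. So a further entry into $u$ is a one-frog star with $(n-1)$-trees at the children, started from the current state. Let $x$ be the value of $EH$ for this star. Let $y$ be the value of $EH$ for the two-frog star that produces $N_n$. \thref{lem:wald} gives $\alpha_u/a_n=(1-x/d)/(2-y/d)$, that is,
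\begin{equation}\label{eq:xy}
d\Big(\f{a_n}2-\alpha_u\Big)=\f{a_n}{2}\cdot\f{2x-y}{2-y/d}.
\end{equation}
A star that starts with $b$ used children has $H\leq a_{n-1}\big(bD+\binom D2\big)$. So $x\leq C(1+b_u)$ and $y\leq C$, and \eqref{eq:crude} follows.

Now apply \eqref{eq:crude} one level down. In these two stars, the term of $H$ that comes from a used child $w$ equals $a_{n-1}/2+O((1+b_w)/d)$. With probability $1-o(1)$ there is no collision. On that event, each $b_w$ is either at most $L$ or is bounded by the length of a single star at $w$, which is tight. The bound on $H$ gives uniform integrability. Therefore
$$x=\f{a^*}2E_1^*\Big[b_uD+\binom D2\Big]+o(1),\qquad y=\f{a^*}2E_2^*\binom D2+o(1).$$
Substitute these into \eqref{eq:xy}.
\end{proof}

For the rest of the section, $E$ refers to the two-frog star that produces $N_{n+1}$. We write $E^0$ for the two-frog free star with the same $p$ and with the law of $N_n$. The \emph{history} of a star records, for each step, whether it is an exit or an entry, which child is entered, and the output. Children are named in order of first use. In a free star every entry is regarded as going to a new child.

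\begin{lemma}\thlabel{lem:perturb}
Let $\Phi$ be a fixed function of the history with $|\Phi|\leq T^2$. Then $d\,(E\Phi-E^0\Phi)$ converges to a universal limit.
\end{lemma}

\begin{proof}
The probability of a history without collisions is its probability in the free star multiplied by $\pi=\prod_{i=0}^{D-1}(1-i/d)$. We have $0\leq d(1-\pi)\leq\binom D2$, and $d(1-\pi)\to\binom D2$ for fixed $D$. By uniform integrability,
$$d\,\big(E[\Phi;\text{ no collision}]-E^0\Phi\big)\to-E_2^*\Big[\Phi\binom D2\Big].$$

A fixed history with at least two collisions has probability $O(d^{-2})$. Consider a fixed history with exactly one collision. Its probability is $(1+o(1))d^{-1}p^N\bp^{\,D}$, times a probability of the form $P(Z_1=z,Z_2=z')$ for the child entered twice, times one of the form $P(Z_1=z)$ for each other used child. By \eqref{eq:triple}, $d$ times this probability has a universal limit.

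Only finitely many histories have $T\leq t$. For the remaining ones, \thref{lem:couple} gives
$$d\,E\big[T^2;\text{ collision},\ T>t\big]\leq E\big[\wt T^4;\ \wt T>t\big].$$
By \thref{lem:tails}, this tends to $0$ as $t\to\infty$, uniformly along the sequence.
\end{proof}

Put $\Delta=a_{n+1}-a_n\geq0$. By \thref{lem:law}, $\Delta\to0$ along a near-critical sequence.

\begin{lemma}\thlabel{lem:H}
Let $h_0=r(4-\sqrt2)$. There are universal constants $h_1,h_2,h_3$ such that
$$EH=h_0+h_1(p-q^*)+h_2(a_n-a^*)+\f{h_3}d+o\Big(|p-q^*|+|a_n-a^*|+\f1d\Big)+O(\Delta^{2/3}).$$
\end{lemma}

\begin{proof}
Write $H=\f{a_n}2B+\f1dH'$, where
$$B=\sum_{\text{entries}}\#\{u\text{ used}\},\qquad H'=\sum_{\text{entries}}\ \sum_{u\text{ used}}d\,(a_n/2-\alpha_u).$$

We first show that $EH'$ has a universal limit. With probability $1-o(1)$ there is no collision. By \eqref{eq:triple}, the history and the numbers $b_u$ converge jointly in distribution. The numbers of used children of the grandchildren of the root are tight. So \thref{lem:used} shows that $H'$ converges in distribution to a universal law.

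For uniform integrability, let $X_i$ be the length of the star run at the entered child during the $i$th entry. By \eqref{eq:crude}, $|H'|\leq CD\big(D+\sum_{i\leq D}X_i\big)$. Given the past, each $X_i$ has uniform exponential tails. Minkowski's inequality gives
$$\Big\|\sum_{i\leq D}X_i\Big\|_4\leq C\sum_{i\geq1}P(D\geq i)^{1/4}\leq C.$$
Hence $H'$ is bounded in $L^2$, and $EH'$ converges to a universal limit.

Next consider $B$, which equals $\binom D2$ when there is no collision. Let $s_n=EN_n(N_n-1)$ and $\tau=1/(1-\bp a_n)$, and let $G$ be the generating function of $N_n$. In the one-frog free star, the generating functions $f$ of $N$ and $k$ of $D$ satisfy
$$f(z)=pz+\bp\,G(f(z)),\qquad k(z)=p+\bp z\,G(k(z)).$$
For two frogs the generating functions are $f^2$ and $k^2$. Differentiating twice at $z=1$ gives $E^0N(N-1)$ and $E^0\binom D2$. Combining these with \thref{lem:perturb}, we obtain universal constants $\gamma$ and $\gamma'$ such that
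\begin{align}
s_{n+1}&=2(p\tau)^2(1+\bp\tau s_n)+\gamma/d+o(1/d),\label{eq:s}\\
EB&=(\bp\tau)^2(1+2a_n+\bp\tau s_n)+\gamma'/d+o(1/d).\label{eq:B}
\end{align}

Couple the depths so that $N_n\leq N_{n+1}$. H\"older's inequality and \thref{lem:law} give
$$0\leq s_{n+1}-s_n\leq2E\big[(N_{n+1}-N_n)N_{n+1}\big]\leq2\Delta^{2/3}\big(EN_{n+1}^4\big)^{1/3}=O(\Delta^{2/3}).$$
So we may replace $s_{n+1}$ by $s_n$ in \eqref{eq:s} at a cost of $O(\Delta^{2/3})$. At $(p,a_n)=(q^*,a^*)$ we have $\tau=2$, $p\tau=a^*/2$ and $\bp\tau=1/a^*$. The coefficient of $s_n$ on the right side of \eqref{eq:s} therefore tends to $a^*/2<1$, and we can solve for $s_n$:
$$s_n=\f{2(p\tau)^2}{1-2(p\tau)^2\bp\tau}+\f{\gamma}{(1-a^*/2)\,d}+o(1/d)+O(\Delta^{2/3}).$$
Insert this into \eqref{eq:B}. Then $EH$ is a fixed smooth function of $(p,a_n)$, plus a universal multiple of $1/d$, plus $o(1/d)+O(\Delta^{2/3})$. Taylor expansion at $(q^*,a^*)$ gives the stated form.

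To find the constant term, note that $\bp\tau s_n\to a^*/(2-a^*)=\sqrt2-1$. Hence
\[
h_0=\f{a^*}2\cdot\f{1+2a^*+\sqrt2-1}{(a^*)^2}=\f{4-\sqrt2}{2a^*}=r(4-\sqrt2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \thref{prop:window}]
Let $\psi(p)=2p-1/(4\bp)$. \thref{lem:wald} with $k=2$ can be rewritten as
\begin{equation}\label{eq:step}
(1-\bp a_n)\,\Delta=\bp\Big(a_n-\f1{2\bp}\Big)^2+\psi(p)-\f pd\,EH.
\end{equation}
We have $\psi(q^*)=0$ and $\kappa:=\psi'(q^*)=4(\sqrt2-1)$. The constant $c_1$ is chosen so that
$$\kappa c_1=\f{4-\sqrt2}{8}=q^*h_0.$$

Take a near-critical sequence with $p=q^*+c_1/d+\lambda/d^2$, and put $t=d(a_n-a^*)$. Multiply \eqref{eq:step} by $d^2$ and apply \thref{lem:H}. The terms of order $d$ cancel by the choice of $c_1$. Since $d\Delta^{2/3}\leq d^{-1/3}(1+d^2\Delta)$, we obtain
\begin{equation}\label{eq:key}
\big(\tfrac12+o(1)\big)\,d^2\Delta=Q(t)+\kappa\lambda+o(1+t^2),
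\end{equation}
where
$$Q(t)=r\Big(t-\f{c_1}{2r^2}\Big)^2+\f{\psi''(q^*)c_1^2}{2}-c_1h_0-q^*(h_1c_1+h_2t+h_3).$$
This is a universal quadratic with leading coefficient $r>0$. Define $t_0$ and $c_2$ by writing $Q(t)=r(t-t_0)^2-\kappa c_2$.

Let $\lambda>c_2$, and suppose that $\FM(d,p)$ is transient for infinitely many $d$. Along these $d$, \thref{prop:dichotomy} and \thref{lem:law} give $a_\infty\to a^*$. Choose $n$ so that $a_\infty-a_n\leq d^{-3}$. The resulting sequence is near-critical, and the left side of \eqref{eq:key} tends to $0$. But $Q(t)+\kappa\lambda$ is bounded below by a positive multiple of $1+t^2$. This is a contradiction.

Now let $\lambda<c_2$, and suppose that $\FM(d,p)$ is recurrent for infinitely many $d$. Along these $d$ we have $a_\infty\geq1$ by \thref{lem:link}, while $a_0\to q^*/r<a^*$. So for large $d$ there is an $n$ with
$$a_n\leq a^*+t_0/d<a_{n+1}.$$
By \eqref{eq:upper} and \ref{G2}, this forces $a_n\to a^*$. The sequence is therefore near-critical, and $\Delta\to0$. Since $0\leq t_0-t\leq d\Delta$, we have $(t-t_0)^2=o(d^2\Delta)$. Then \eqref{eq:key} becomes
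$$\big(\tfrac12+o(1)\big)\,d^2\Delta=\kappa(\lambda-c_2)+o(1).$$
The right side is eventually negative, which contradicts $\Delta\geq0$.
\end{proof}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
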